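\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U_n}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eop}{\hfill$\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Confidence Regions for Density Level Sets:\\ Coverage Rates and Optimal Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how accurately kernel based confidence regions for density level sets can be calibrated. For smooth radial kernels, the extreme value region of Qiao and Polonik (2019) is shown to have coverage error of exact order $(\log\log n)^2/\log n$ in dimensions $d\ge3$, and generically $1/\log n$ for $d=2$. A modified critical value reduces the error to a negative power of $n$. For densities with $s\ge\max(4,d-1)$ bounded derivatives, the minimax calibration error at bandwidth $h$ is $n^{-s/(2s+1)}+nh^{2s+d}$, up to a factor $n^{o(1)}$ in the second term. This holds for $h\asymp n^{-\gamma}$ with $2/(4s+d+1)<\gamma<1/d$, and the rate is attained by a corrected smoothed bootstrap. With four derivatives, the standard bandwidth and $d\le4$, the coverage error is $n^{-4/9}$ up to a logarithm, compared with the earlier $n^{-1/(d+4)}$.
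\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a probability density on $\R^d$, $d\ge2$, and fix a level $c>0$. The sets of interest are the isosurface and the superlevel set,
$$\M=\M_f=f^{-1}(c)\quad\text{and}\quad \mathcal L=f^{-1}[c,\infty).$$
From an iid sample $X_1,\dots,X_n$ we want to build random sets that contain $\M$, or enclose $\mathcal L$, with a prescribed probability $1-\alpha\in(0,1)$. The question addressed here is how closely this probability can be met.

Early work on estimating such sets includes Hartigan (1987), Polonik (1995) and Tsybakov (1997). Bootstrap confidence regions were developed by Mammen and Polonik (2013), Chen et al.\ (2017) and Cheng and Chen (2019). The work closest to ours is Qiao and Polonik (2019), referred to as QP below.

The regions we consider are built from the kernel estimator
$$\wh f(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{X_i-x}h\Big)$$
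and its vertical variation. They have the form
\begin{equation}\label{region}
\wh C(u)=\wh f^{-1}[c-\sigma_nu,\;c+\sigma_nu],\qquad \sigma_n=\|K\|_2\sqrt{c/(nh^d)},
\end{equation}
so that the task is to choose the critical value $u$. The main theorem of QP (their Theorem 2.1) obtains it from a Gumbel limit, and asserts that the coverage probability tends to $1-\alpha$. No rate is given. QP pose the derivation of a rate as an open problem, and expect it to be $1/\log n$. For bootstrap critical values they do obtain rates. These contain the terms $h$ and $(nh^d)^{-1/4}$, and so are never faster than $n^{-1/(d+4)}$. We know of no faster rate for these regions in the literature. QP also ask which rates are optimal.

The contributions of this paper are to
\begin{itemize}
\item[(i)] find the leading term of the coverage error of the extreme value region, which has the expected order for $d=2$ but not for $d\ge3$;
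\item[(ii)] give a critical value that needs no resampling and has polynomially small coverage error;
\item[(iii)] construct bootstrap critical values whose error is $n^{-s/(2s+1)}+n^{o(1)}nh^{2s+d}$, where $s$ is the number of derivatives of $f$;
\item[(iv)] prove matching lower bounds for the calibration error of all data-driven critical values, outside a range of bandwidths next to the undersmoothing boundary.
\end{itemize}

For confidence bands on a fixed interval, logarithmic rates and their repair by accompanying laws or by the bootstrap go back to Konakov and Piterbarg (1984) and Hall (1991); see also Konakov and Panov (2016). The critical value in (ii) combines this idea with the tube formula, as used by Sun and Loader (1994). Optimal coverage errors for confidence intervals are studied by Hall and Jing (1995) and Calonico et al.\ (2022). In our problem the supremum is taken over an unknown surface, and the term $n^{-s/(2s+1)}$ is the cost of estimating its area. This rate for surface integrals appears in Qiao (2021) and, with lower bounds in regression models, in Chen and Gao (2025). What is new is that every other unknown feature of the coverage probability, except the squared bias, can be estimated with a smaller error.

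Section~\ref{vertical} contains the constructions and their rates. Section~\ref{geometry} describes how the coverage probability depends on the geometry of $f$, and gives the lower bounds. Section~\ref{conclusion} lists what remains open. The proofs are in Section~\ref{proofs}, with two auxiliary results in the Appendix.

\section{Confidence regions based on vertical variation}\label{vertical}

We write $r=d-1$, and $V_f$ for the $r$-dimensional Hausdorff measure, or area, of $\M_f$. Integrals over surfaces refer to this measure. The norm $\|\cdot\|_{C^j}$ is the largest supremum norm of a partial derivative of order at most $j$.

Fix an integer $s\ge\max(4,d-1)$ and a constant $B$. Let $\mathcal G=\mathcal G(B)$ be the class of $C^s$ functions $f$ on $\R^d$ such that $\|f\|_{C^s}\le B$, $\M_f\ne\emptyset$,
$$\{f\ge c-1/B\}\subset\{\|x\|\le B\},\qquad \|\nabla f\|\ge1/B\ \text{ on }\{|f-c|\le1/B\}.$$
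Let $\mathcal F$ consist of the probability densities in $\mathcal G$. By the implicit function theorem, the isosurfaces of functions in $\mathcal G$ are compact hypersurfaces that are graphs at a uniform scale. Their reach is bounded below, and their areas are bounded above and below.

\subsection{Critical values based on asymptotic distribution}

{\sc Assumptions:}\\[4pt]
({\bf F}) The sample comes from a density $f\in\mathcal F$.\\[4pt]
({\bf K}) The kernel $K$ is radial, infinitely differentiable and supported in the unit ball, and $\int K=1$.\\[4pt]
({\bf H}) $h\asymp n^{-\gamma}$ for some $0<\gamma<1/d$.\\[4pt]
({\bf O}) The moments of $K$ of orders $1,\dots,s-1$ vanish, and $\gamma>1/(2s+d)$.\\[4pt]
({\bf E}) The estimators $\bar f$ of $f$ and $\wh V$ of $V_f$ satisfy, for some $\delta>0$,
$$\Prob\Big(\sup_{\M}|(\bar f-f)-(\wh f-\E\wh f)|>\sigma_nn^{-\delta}\Big)+\Prob\big(|\wh V-V_f|>n^{-\delta}\big)=O(n^{-\delta}).$$

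\begin{remark}{\em
a) Theorem 2.1 of QP uses $\max(4,d)$ derivatives of $f$, so we need no more derivatives than they do. Our conditions on the kernel and the bandwidth, both chosen by the user, are more restrictive than theirs.

b) Under ({\bf O}) one can take $\bar f=\wh f$ in ({\bf E}). One can also take the de-biased estimator of QP, with $h\asymp n^{-1/(d+4)}$ and a bandwidth of order $n^{-1/(d+8)}$ for the bias. Suitable estimators of the area are $V_{\wt f}$ and $\wh V$ of Section~\ref{boot}.}
\end{remark}

Let $s_K^2=\|\partial_1K\|_2^2/(2\|K\|_2^2)$ and $z(\alpha)=-\log[-\frac12\log(1-\alpha)]$. The critical value of QP is
$$\wh b(\alpha)=\sqrt{2r\log h^{-1}}+\frac{y_n(\wh V)}{\sqrt{2r\log h^{-1}}},$$
where
$$y_n(V)=z(\alpha)+\Big(\frac d2-1\Big)\log\log h^{-1}+\log\frac{(2r)^{d/2-1}s_K^{\,r}V}{\sqrt2\,\pi^{d/2}}.$$
Let $He_j$ be the monic Hermite polynomials for the standard normal weight, and put
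$$\Psi(u)=(2\pi)^{-d/2}(2s_K^2)^{r/2}He_{d-2}(u)e^{-u^2/2}.$$
Our modified critical value $\wh u_0$ is the largest solution of
\begin{equation}\label{u0}
2\wh Vh^{-r}\Psi(u)=-\log(1-\alpha).
\end{equation}
Here and below, a critical value that is not well defined is set to zero. We write $\bar C(u)$ for the region (\ref{region}) with $\bar f$ in place of $\wh f$.

\begin{theorem}\label{thm-closed}
Suppose that ({\bf F}), ({\bf K}), ({\bf H}) and ({\bf E}) hold.

(a) With $y_n=y_n(V_f)$,
\begin{align*}
\Prob\big(\M\subset\bar C(\wh b(\alpha))\big)=1-\alpha&+(1-\alpha)\log\Big(\frac1{1-\alpha}\Big)\,\frac{(y_n-d+2)^2-(d-2)}{4(d-1)\log h^{-1}}\\
&+O\Big(\frac{(\log\log n)^4}{(\log n)^2}\Big).
\end{align*}

(b) There is a $\delta>0$ such that $\Prob\big(\M\subset\bar C(\wh u_0)\big)=1-\alpha+O(n^{-\delta})$.
\end{theorem}

\begin{remark}{\em
For $d\ge3$ we have $y_n\sim(d/2-1)\log\log n$. The error in (a) is then positive and of exact order $(\log\log n)^2/\log n$. For $d=2$ the quantity $y_n$ is constant, and the error is positive and of exact order $1/\log n$ unless this constant is zero. The sign agrees with the conservative behavior that QP report from their simulations.}
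\end{remark}

\subsection{Bootstrap critical values}\label{boot}

For deterministic $u$ define
$$G_f(u)=\Prob_f\big(\M_f\subset\wh C(u)\big),\qquad G_f^E(u)=\Prob_f\Big(\sup_{\M_f}|\wh f-\E\wh f|\le\sigma_nu\Big).$$
Both depend on the sampling density only within distance $h$ of $\M_f$. Any $f\in\mathcal G$ is positive there and has mass $O(h)$, so for large $n$ both are defined on all of $\mathcal G$. We measure the quality of a data-driven critical value $\wh u$ by its {\em calibration error}
$$\mathcal R_n(\wh u)=\sup_{f\in\mathcal F}\E_f\big|G_f(\wh u)-(1-\alpha)\big|.$$
This is the distance from $\wh u$ to the ideal critical value, on the scale of coverage probabilities. The coverage error alone is not a meaningful criterion for optimality. It is zero for the rule that reports $\R^d$ with probability $1-\alpha$ and the empty set otherwise.

The region itself uses all the data. To calibrate it, split the sample into two halves. Let $\wt f$ and $\check f$ be the kernel estimators from the first and second half, with respective bandwidths
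$$g=(\log n/n)^{1/(2s+d)}\quad\text{and}\quad k=\max\big(h,n^{-1/(2s+1)}\big).$$
Then $G^E_{\wt f}$ is a smoothed bootstrap distribution function. We correct it by one linear step towards $\check f$:
$$\wh G_1(u)=G^E_{\wt f}(u)+n^4\Big[G^E_{\wt f+n^{-4}(\check f-\wt f)}(u)-G^E_{\wt f}(u)\Big].$$
For $d\le3$ it is enough to correct the area. Its first variation is
$$V_f'\psi=-\int_{\M_f}\frac{\psi\,\operatorname{div}\mathbf n}{\|\nabla f\|},\qquad \mathbf n=\frac{\nabla f}{\|\nabla f\|},$$
and we set
$$\wh V=V_{\wt f}+V'_{\wt f}(\check f-\wt f),\qquad \wh G_2(u)=G^E_{\wt f}(u)^{\wh V/V_{\wt f}}.$$
Using $\wh G_2$ amounts to one smoothed bootstrap at an adjusted nominal level. Finally, define the interval
$$\U=\Big\{u\ge\sqrt{\log h^{-1}}:\ (\log n)^{-1/2}\le h^{-r}\Psi(u)\le(\log n)^{1/2}\Big\},$$
and let $\wh u_j$ be the smallest minimizer of $|\wh G_j(u)-(1-\alpha)|$ over $\U\cap n^{-1}\mathbb Z$. Put
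$$\rho_n=n^{-s/(2s+1)},\qquad \gamma_*=\frac{3s+1}{(2s+1)(2s+d)},$$
so that $nh^{2s+d}\asymp\rho_n$ when $\gamma=\gamma_*$.

\begin{theorem}\label{thm-boot}
Suppose that ({\bf F}), ({\bf K}), ({\bf H}) and ({\bf O}) hold. Let $e_n=\rho_n$ if $\gamma>\gamma_*$, and $e_n=n^{1+\eta}h^{2s+d}$ if $\gamma\le\gamma_*$, where $\eta>0$ is arbitrary. Then
\begin{equation}\label{boot-rate}
\mathcal R_n(\wh u_1)=O(e_n)\quad\text{and}\quad\sup_{f\in\mathcal F}\big|\Prob_f\big(\M\subset\wh C(\wh u_1)\big)-(1-\alpha)\big|=O\big(e_n\sqrt{\log n}\big).
\end{equation}
If $d\le3$, the same holds for $\wh u_2$.
\end{theorem}

\begin{corollary}\label{cor}
If in addition $\gamma<1/(d+2)$, then for the same critical values $\wh u$, uniformly over $\mathcal F$,
$$\Prob_f\Big(\{\wh f\ge c+\sigma_n\wh u\}\subset\mathcal L\subset\{\wh f\ge c-\sigma_n\wh u\}\Big)=1-\alpha+O\big(e_n\sqrt{\log n}\big).$$
\end{corollary}

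\begin{remark}{\em
a) Take $s=4$, $h\asymp n^{-1/(d+4)}$ and $d\le4$. Then $\gamma>\gamma_*$, and the coverage error for both $\M$ and $\mathcal L$ is $O(n^{-4/9}\sqrt{\log n})$. Under the same smoothness, and for regions of the same order of width, QP obtain $O(n^{-1/(d+4)}(\log n)^{3/2})$.

b) No power of $1/(nh^d)$ appears in (\ref{boot-rate}). The rate $\rho_n$ persists even when $nh^d$ grows like a very small power of $n$.}
\end{remark}

\section{Accuracy of confidence regions and geometry}\label{geometry}

Theorem~\ref{thm-boot} rests on the following description of the coverage probability as a functional of $f$.

\begin{theorem}\label{thm-geom}
Suppose that ({\bf K}) and ({\bf H}) hold, and let $\eta,\delta>0$. For large $n$ the following statements hold for all $f\in\mathcal G$ and $u\in\U$.

(a) Under ({\bf O}), $\ |G_f(u)-G_f^E(u)|\le n^\eta\,(nh^{2s+d}+h^s)$.

(b) Let $f+\psi\in\mathcal G$, put $\varepsilon_j=\|\psi\|_{C^j}$, and suppose that $\varepsilon_2\le n^{-\delta}$. Let $A(\psi)$ be the area of the part of $\M_f$ within distance $Ch$ of the support of $\psi$, for a suitable constant $C$. Then
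$$\Big|\frac{\log G^E_{f+\psi}(u)}{V_{f+\psi}}-\frac{\log G^E_f(u)}{V_f}\Big|\le n^\eta h^2\varepsilon_2A(\psi)+n^{-7}.$$

(c) There is a bounded linear functional $\mathcal D=\mathcal D_{n,f,u}$ on $C^1$ such that, for all $\psi$ as in (b),
$$\big|G^E_{f+\psi}(u)-G^E_f(u)-\mathcal D\psi\big|\le n^\eta(\varepsilon_0\varepsilon_2+\varepsilon_1^2)+n^{-7}.$$
\end{theorem}

Part (a) is the analogue for a supremum over $\M$ of a known property of two-sided intervals (Hall, 1992). The bias enters through its square and through its product with the skewness. Part (b) says that the logarithm of the coverage probability is nearly proportional to the area. On the scale of the kernel, the curvature of $\M$ and the slope of $f$ are both of order $h$. Both change sign under reflection in the tangent plane, and so their effect is of order $h^2$.

The next result shows that neither the area nor the squared bias can be dealt with more accurately.

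\begin{theorem}\label{thm-lower}
Suppose that ({\bf K}), ({\bf H}) and ({\bf O}) hold with $\gamma>2/(4s+d+1)$, and that $B$ is large enough. There is a $c_*>0$ such that, for large $n$,
$$\inf_{\wh u}\mathcal R_n(\wh u)\ge c_*\big(n^{-s/(2s+1)}+nh^{2s+d}\big).$$
The infimum is over all, possibly randomized, functions of the sample.
\end{theorem}

Together, Theorems~\ref{thm-boot} and \ref{thm-lower} give, in every dimension $d\ge2$,
\begin{align*}
\inf_{\wh u}\mathcal R_n(\wh u)&\asymp n^{-s/(2s+1)}&&\text{if }\ \gamma_*<\gamma<1/d,\\
\inf_{\wh u}\mathcal R_n(\wh u)&=n^{1+o(1)}h^{2s+d}&&\text{if }\ 2/(4s+d+1)<\gamma\le\gamma_*.
\end{align*}

\section{Conclusion}\label{conclusion}

We have found the coverage error of the extreme value region, and the best rate at which regions of the form (\ref{region}) can be calibrated. Some questions remain. For $1/(2s+d)<\gamma\le2/(4s+d+1)$ the upper bound of Theorem~\ref{thm-boot} holds, but we have no matching lower bound. In that range the squared bias may be partly estimable. We have not determined the factor $n^{o(1)}$ above. The lower bounds concern the calibration error, and we do not claim that the second bound in (\ref{boot-rate}) is sharp. Finally, bootstrap distributions are treated as known exactly, so Monte Carlo error is not accounted for.

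\section{Proofs}\label{proofs}

Large and small positive constants are denoted by $C$ and $c_*$. We fix a sufficiently small $\eta>0$. We write $A\preceq A'$, or $A=O_\prec(A')$, if $|A|\le n^{C\eta}A'$ for large $n$, with an exponent $C$ that does not depend on $\eta$. Since $\eta$ is arbitrary, such bounds suffice wherever a theorem has the factor $n^\eta$.

A term is {\em negligible} if it is $O(n^{-L})$, and $\doteq$ means equality up to a negligible term. The exponent $L$ can be made as large as needed by increasing two integers $R$ and $J$ introduced below. These integers do not depend on $\eta$. All bounds are uniform in $f\in\mathcal G$ and $u\in\U$. Note that $u=\sqrt{2r\log h^{-1}}+o(1)$ on $\U$. We put
$$N=cnh^d,\qquad b_n=h^s/\sigma_n\asymp\sqrt{nh^{2s+d}}.$$

\subsection{A local model}

Let $Q=[-R-4,R+4]^d$ and $\mathbb B=\{v\in\R^r:\|v\|\le R+1\}$. After magnification by $1/h$, a piece of the isosurface and the data near it will be described by a parameter
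$$\theta=(u,\phi,\nu,\omega,\epsilon)\in\R\times C^1(\mathbb B,\R^d)\times C^1(\mathbb B)\times C(Q)\times\R.$$
We give this space the sum of the five norms. The surface is $v\mapsto(v,0)+\phi(v)$, the function $\nu$ is a deterministic shift, and $\epsilon^{-2}\omega$ is the intensity of a Poisson process $\Pi$ on $Q$. Define
$$K_v(y)=\frac{K(y-(v,0)-\phi(v))}{\|K\|_2},\qquad Y(v)=\epsilon\int K_v\,d(\Pi-\E\Pi).$$
For $(\omega,\epsilon)=(1,0)$ we let $Y(v)$ be the integral of $K_v$ against Gaussian white noise.

Put $M=\lceil n^\eta\rceil$ and $D=M^d$. Let $\Theta$ be the convex set of parameters for which $|u-\sqrt{2r\log h^{-1}}|\le1$ and each of $\|\phi\|$, $\|\nu\|$, $\|\omega-1\|$ and $|\epsilon|$ is at most $D^{-4}$. In our applications these four quantities are bounded by fixed negative powers of $n$, so the parameters lie in $\Theta$ when $\eta$ is small. Write $\Delta_\xi\ell(\theta)=\ell(\theta+\xi)-\ell(\theta)$. Let $\mathsf R$ be the reflection in the last coordinate of $\R^d$, and $d_H$ the Hausdorff distance.

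\begin{lemma}\label{local}
For each closed $F\subset\mathbb B$ there is a function $\ell_F$ on $\Theta$ with the following properties, uniformly in $F$.
\begin{itemize}
\item[(i)] $\ell_F$ is invariant under $\theta\mapsto(u,\mathsf R\phi,\nu,\omega\circ\mathsf R,\epsilon)$ and under $\theta\mapsto(u,\phi,-\nu,\omega,-\epsilon)$.
\item[(ii)] As long as all arguments lie in $\Theta$,
$$\ell_F\preceq h^r,\qquad\Delta_\xi\ell_F\preceq h^r\|\xi\|,\qquad\Delta_\xi\Delta_{\xi'}\ell_F\preceq h^r\|\xi\|\,\|\xi'\|.$$
\item[(iii)] $\ell_F-\ell_{F'}\preceq h^rd_H(F,F')$.
\item[(iv)] If $u\in\U$, and either $\epsilon=N^{-1/2}$ or $(\omega,\epsilon)=(1,0)$, then
$$\ell_F(\theta)\doteq-\log\Prob\Big(\sup_F|Y+\nu|\le u\Big).$$
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Put $\ell_\emptyset=0$, and let $F$ be nonempty.

{\em Construction.} Let $\mathbf e:Q\to\R^D$ list the orthonormal products of sines that vanish on $\partial Q$ and have frequency index at most $M$ in each coordinate. Then $\|\mathbf e(y)\|\le C\sqrt D$. Put $\mathbf K(v)=\int K_v\mathbf e$. The function $K_v$ is smooth and supported inside $Q$, so $K_v-\mathbf K(v)\cdot\mathbf e$ and its derivative in $v$ are uniformly $O(M^{-j})$ for every $j$. For $z\in\mathbb C^D$ let
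$$\Xi(z)=\int_Q(z\cdot\mathbf e)^2\Big[\omega\int_0^1(1-\tau)\exp(\tau\epsilon\,z\cdot\mathbf e)\,d\tau-\frac12\Big]dy.$$
For $\epsilon>0$, the vector $\mathbf X=\epsilon\int\mathbf e\,d(\Pi-\E\Pi)$ has cumulant generating function $z\cdot z/2+\Xi(z)$. For $\|z\|\le2D$ and $\theta\in\Theta$ we have $|\Xi(z)|\le CD^{-1/2}$, and derivatives of $\Xi$ of any fixed order in $(z,\omega,\epsilon)$ are bounded by a power of $D$.

Let $\varphi$ be the standard normal density on $\R^D$. Let $\chi$ be a smooth cutoff that equals one on $[0,1/2]$ and zero on $[1,\infty)$. Define the real function
$$W(w)=\chi(\|w\|/D)\,\varphi(w)\int_{\|t\|\le D}\exp\{\Xi(w+it)\}\varphi(t)\,dt.$$
Its derivatives up to order five in $(w,\omega,\epsilon)$ are $\preceq\varphi(w)$. For $j=(v,\pm)$ with $v\in F$, put
$$a_j=\frac{\pm\mathbf K(v)}{u\mp\nu(v)},\qquad S(w)=\sup_ja_j\cdot w.$$
Then $S(w)>1$ means that $\sup_F|\mathbf K(v)\cdot w+\nu(v)|>u$. We define
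$$q_F(\theta)=\int1\{S>1\}\,W\,dw,\qquad \ell_F=-\log(1-q_F).$$
The reflection $\mathsf R$ acts on $\mathbf e$ by changing the signs of some coordinates. Making the same change in $w$ proves the first symmetry in (i). The substitution $w\mapsto-w$ proves the second.

{\em Verification of (ii) and (iii).} It suffices to treat $q_F$. Under $\varphi$, the field $\mathbf K(v)\cdot w$ has variance at most one and bounded expected supremum. The Borell--TIS inequality (Adler and Taylor, 2007, Theorem 2.1.1) therefore gives
\begin{equation}\label{tail}
\int1\{S>1-1/u\}\,\varphi\,dw\le2e^{-(u-C)^2/2}\preceq h^r.
\end{equation}
Let $P_m(x)=(\log x)^m1\{x>1\}/m!$. As $S$ is Lipschitz and positively homogeneous, we have $w\cdot\nabla P_m(S)=P_{m-1}(S)$ almost everywhere for $m\ge1$. Three integrations by parts give
\begin{equation}\label{euler}
q_F=\int P_3(S)\,W^\sharp\,dw,
\end{equation}
where $W^\sharp$ results from applying $W\mapsto-\operatorname{div}(wW)$ three times. The function $W^\sharp$ is supported in $\|w\|\le D$. It is $\preceq\varphi$, as are its first two derivatives in $\theta$. The function $P_3$ is $C^2$, has bounded first and second derivatives, and vanishes on $(-\infty,1]$. Replacing $F$ by $F'$ changes $S(w)$ by at most $C\|w\|d_H(F,F')$, and a parameter increment $\xi$ changes it by at most $C\|w\|\|\xi\|$. Hence (\ref{tail}) and (\ref{euler}) give (iii) and the first two bounds in (ii).

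For the third bound, let a dot denote differentiation in a direction $\xi$. We have $\|a_j\|\le C$, $\|\dot a_j\|\le C\|\xi\|$ and $\|\ddot a_j\|\le C\|\xi\|^2$. Moreover,
\begin{equation}\label{lip}
\|\dot a_j-\dot a_{j'}\|\le C\|\xi\|\,\|a_j-a_{j'}\|.
\end{equation}
To see this, identify $\R^D$ with a subspace of $L^2(Q)$. As a function of $v$, the vector $u\dot a_{(v,\pm)}$ has $C^1$ norm at most $C\|\xi\|$. The vector $ua_{(v,\pm)}$ is within $o(1)$ in $C^1$ norm of $\pm K(\cdot-(v,0))/\|K\|_2$. These last two maps are injective immersions of $\mathbb B$ with disjoint images. So $u\|a_j-a_{j'}\|$ is at least $c_*\|v-v'\|$ for equal signs, and at least $c_*$ for opposite signs. This proves (\ref{lip}).

Now take a finite set of indices, and replace $S$ in (\ref{euler}) by the smooth maximum
$$S_\beta=\beta^{-1}\log\sum_j\exp(\beta a_j\cdot w),$$
a device also used by Chernozhukov et al.\ (2014). For large $\beta$, the set $\{S_\beta>1\}$ lies in the set in (\ref{tail}). Let $\pi_j$ be the probabilities proportional to $\exp(\beta a_j\cdot w)$. Then $\dot S_\beta=\sum_j\pi_j\dot a_j\cdot w$, and
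\begin{align*}
\ddot S_\beta&=\sum_j\pi_j\ddot a_j\cdot w+\frac\beta2\sum_{j,j'}\pi_j\pi_{j'}\big((\dot a_j-\dot a_{j'})\cdot w\big)^2,\\
\operatorname{div}\nabla S_\beta&=\frac\beta2\sum_{j,j'}\pi_j\pi_{j'}\|a_j-a_{j'}\|^2.
\end{align*}
By (\ref{lip}), the last term of $\ddot S_\beta$ lies between $0$ and $C\|\xi\|^2\|w\|^2\operatorname{div}\nabla S_\beta$. Also $P_3'\ge0$, and
$$\int P_3'(S_\beta)(\operatorname{div}\nabla S_\beta)\,\varphi\,dw=\int\Big[P_3'(S_\beta)\,w\cdot\nabla S_\beta-P_3''(S_\beta)\|\nabla S_\beta\|^2\Big]\varphi\,dw\preceq h^r,$$
by (\ref{tail}), the bound $\|\nabla S_\beta\|\le C$, and the fact that $\|w\|>D$ contributes a negligible amount. All other terms in the second derivative of $\int P_3(S_\beta)W^\sharp$ are bounded directly by (\ref{tail}). So this second derivative is $\preceq h^r\|\xi\|^2$, uniformly in large $\beta$ and in the index set. Polarization and integration over a parallelogram give the bound on $\Delta_\xi\Delta_{\xi'}$. Finally let $\beta\to\infty$, and let the finite sets increase to a dense set.

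{\em Verification of (iv).} Let $\epsilon=N^{-1/2}$. Put $\mathbf X'=\mathbf X+\varsigma\mathbf N$, where $\varsigma=n^{-L-1}$ and $\mathbf N$ is an independent standard normal vector. Fourier inversion along $z=w+it$ shows that $\mathbf X'$ has density
$$\varphi(w)\int\exp\big\{\Xi(w+it)+\varsigma^2(w+it)\cdot(w+it)/2\big\}\varphi(t)\,dt.$$
For $\|w\|\le D/2$, the part $\|t\|\le D$ equals $W(w)$ up to a negligible multiple of $\varphi(w)$. To bound the remaining part put $\mathsf p=\epsilon\,t\cdot\mathbf e$, and note that
$$\frac{|\E\exp((w+it)\cdot\mathbf X)|}{\E\exp(w\cdot\mathbf X)}=\exp\Big\{-N\int_Q(1-\cos\mathsf p)\exp(\epsilon w\cdot\mathbf e)\,\omega\,dy\Big\},$$
where $\exp(\epsilon w\cdot\mathbf e)\,\omega\ge1/2$.

If $\|\mathsf p\|_\infty\le1$, then $N\int(1-\cos\mathsf p)\ge\|t\|^2/3$. Suppose that $\|\mathsf p\|_\infty>1$. Bernstein's inequality for trigonometric polynomials gives $\|\nabla\mathsf p\|\le CM\|\mathsf p\|_\infty$. Consider a line parallel to the first axis that passes within $c_*/M$ of a maximizer of $|\mathsf p|$. Along it, $|\mathsf p|$ rises from zero at $\partial Q$ to at least $\|\mathsf p\|_\infty/2$. By the gradient bound, the line meets $\{1-\cos\mathsf p\ge1/100\}$ in length at least $c_*/M$. Hence $N\int(1-\cos\mathsf p)\ge c_*N/D\ge c_*D^7$.

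The part $\|t\|>D$ is therefore at most
$$C\varphi(w)\int_{\|t\|>D}e^{-c_*\min(\|t\|^2,D^7)-\varsigma^2\|t\|^2/2}dt\le\varphi(w)\Big[C^De^{-c_*D^2/2}+(C/\varsigma)^De^{-c_*D^7}\Big],$$
again a negligible multiple of $\varphi(w)$. The coordinates of $\mathbf X$ have bounded exponential moments, so $\Prob(\|\mathbf X'\|>D/2)$ is negligible. Thus the law of $\mathbf X'$ and $W\,dw$ are at negligible total variation distance.

Outside an event of negligible probability we have $\Pi(Q)\le CN$ and $\|\mathbf N\|\le D$, and then $\sup_v|Y(v)-\mathbf K(v)\cdot\mathbf X'|\le n^{-L}$. Up to negligible terms, $\Prob(\sup_F|Y+\nu|>u)$ therefore lies between the values of $q_F$ at $u\pm n^{-L}$. Now (iv) follows from (ii). In the Gaussian case $\Xi=0$, the coefficient vector has density $\varphi$, and the truncation error is controlled by the Borell--TIS inequality. \eop

\subsection{A surface integral for the coverage probability}\label{repr}

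To assemble local probabilities we cover the surface by randomly falling balls, as in the dead leaves model of Matheron (1968). This avoids a fixed partition, and so lets us compare surfaces of different areas.

Let $\mathcal S$ be either $h^{-1}\M_f$ with the Euclidean distance, or a fixed flat torus. Let $B_x$ be the closed unit ball in $\mathcal S$ around $x$. Take a Poisson process of unit intensity on $\mathcal S\times[0,T]$, where $T=(\log n)^2$. A point $(y,t)$ of this process means that the leaf $B_y$ arrives at time $t$. Let $U_t$ be the union of the leaves that have arrived by time $t$. Let $U_t^x$ be the union of those among them whose centers are within distance $R$ of $x$.

\begin{lemma}\label{leaves}
Let $Z$ be a continuous random field on $\mathcal S$ whose restrictions to any two sets more than $3$ apart are independent. Put $H(U)=\Prob(\sup_U|Z|\le u)$, and suppose that $1-H(B_x)\preceq h^r$ for all $x$. If $R$ is large enough, then
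$$-\log H(\mathcal S)\doteq\int_{\mathcal S}\int_0^T\E\big[\log H(U_t^x)-\log H(U_t^x\cup B_x)\big]\,dt\,dx.$$
\end{lemma}

\noindent{\bf Proof.} Partition $\mathcal S$ into the Voronoi cells of a maximal $1$-separated set. Call two cells adjacent if they are within distance $3$. There are $O(h^{-r})$ cells, and the degrees are bounded. For any closed $U$, Lemma~\ref{cluster} applies with $p=h^{r/2}$ to the events that $|Z|$ exceeds $u$ on the intersection of $U$ with a cell. In particular $|\log H(U)|\le Ch^{-r}$.

We have $U_T=\mathcal S$ outside an event of negligible probability. The forward equation for the jump process $U_t$ thus gives
$$-\log H(\mathcal S)\doteq-\E\log H(U_T)=\int_{\mathcal S}\int_0^T\E\big[\log H(U_t)-\log H(U_t\cup B_x)\big]dt\,dx.$$
Expand both logarithms by Lemma~\ref{cluster}. Only connected sets of cells that meet $B_x$ contribute to the difference. Those with fewer than $c_*R$ cells contribute the same amount when $U_t$ is replaced by $U^x_t$, because these sets agree within distance $R-1$ of $x$. The others contribute $O(p^{c_*R})$ in either case. \eop

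\medskip
We apply this to
$$G(u,\mu)=\Prob_f\Big(\sup_{\M_f}\big|(\wh f-\E\wh f)/\sigma_n+\mu\big|\le u\Big).$$
Here $\mu$ is a function on $\M_f$ such that $\|\mu\|_\infty+h\|\nabla\mu\|_\infty$ is bounded by a negative power of $n$, the gradient being tangential. The event depends only on the observations in a tube of probability of order $h$. By Lemma~\ref{depois}, its probability is a combination, with weights $\kappa_l$, of the probabilities obtained when the sample size is Poisson with mean $m_l=n+l\sqrt n$, $|l|\le J$. In these probabilities the normalization and centering of $\wh f$ are kept fixed.

For $x\in\M_f$ choose, measurably, an orthogonal matrix $O$ with last column $\mathbf n(x)$. Use the coordinates $y\mapsto x+hOy$. Near $x$ the isosurface is a graph $(v,0)+\phi(v)$, where only the last coordinate $\phi_d$ of $\phi$ is nonzero and $\|\phi\|\le Ch$. We regard $\mu$ as a function of $v$ and the leaves as subsets of $\mathbb B$. Since $K$ is radial, the Poisson sample with mean $m_l$ gives the local model with
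$$\theta_l=\big(u,\ \phi,\ \nu_l+\mu,\ (m_l/n)\omega_0,\ N^{-1/2}\big),$$
where
\begin{equation}\label{param}
\omega_0(y)=f(x+hOy)/c,\qquad\nu_l(v)=l\sqrt{ch^d}\int K_v\,\omega_0\,dy.
\end{equation}
The shift $\nu_l$ accounts for the difference between $m_l$ and $n$. Lemmas~\ref{local}(iv), \ref{leaves} and \ref{depois} give
\begin{equation}\label{rep}
G(u,\mu)\doteq\sum_{|l|\le J}\kappa_le^{-\Lambda_l},\qquad\Lambda_l=h^{-r}\int_{\M_f}\lambda_l(x)\,dx,
\end{equation}
with
$$\lambda_l(x)=\int_0^T\E\big[\ell_{U_t^x\cup B_x}(\theta_l)-\ell_{U_t^x}(\theta_l)\big]dt.$$
Each $e^{-\Lambda_l}$ is a probability up to a negligible term. Two consequences will be used repeatedly.

First, a uniform bound $\preceq h^r\varepsilon$ on a linear combination of values of $\ell_F$ gives the bound $\preceq\varepsilon$ on the same combination of the $\Lambda_l$. In particular,
\begin{equation}\label{lipu}
G(u,\mu)-G(u',\mu)\preceq|u-u'|+n^{-L}.
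\end{equation}

Second, suppose that $\phi$ and $\phi'$ are two such graphs, both of norm $O(h)$. Then, with $\theta_l$ held fixed,
\begin{equation}\label{swap}
\text{using the leaves of $\phi'$ instead of those of $\phi$ changes $\lambda_l$ by }O_\prec\big(h^{r+1}\|\phi-\phi'\|\big).
\end{equation}
Indeed, the squared distance is $\|v-v'\|^2+(\phi_d(v)-\phi_d(v'))^2$ and the area element is $(1+\|\nabla\phi_d\|^2)^{1/2}$. Both change by $O(h\|\phi-\phi'\|)$. The balls of radii $1$ and $R$ are star-shaped in the coordinate $v$, and their radial functions change by the same order. So the two processes of centers can be coupled to agree except with probability $O(Th\|\phi-\phi'\|)$. Use Lemma~\ref{local}(iii) when they agree, and the bound $\ell_F\preceq h^r$ otherwise.

\subsection{Proof of Theorem~\ref{thm-closed}}

We use the following special case of Theorem 4.3 of Taylor et al.\ (2005), together with the formula for the expected Euler characteristic. Let $Y$ be a smooth stationary centered Gaussian field of unit variance on a flat $r$-dimensional torus $\mathbb T$. Suppose that its gradient has covariance $2s_K^2I$, that its first and second derivatives at a point are jointly nondegenerate, and that distinct points have correlation less than one. Then for some $\delta'>0$, as $u\to\infty$,
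\begin{equation}\label{tta}
\Prob\Big(\sup_{\mathbb T}Y>u\Big)=|\mathbb T|\,\Psi(u)+O\big(e^{-(1+\delta')u^2/2}\big).
\end{equation}
The critical variance in their theorem is finite here. Indeed, $\operatorname{Var}(Y(v')\mid Y(v),\nabla Y(v))=O(\|v-v'\|^4)$, while the correlation is at most $1-c_*\|v-v'\|^2$.

Take a torus of side $4R+10$, and let $Y(v)$ be the integral of $K(\cdot-(v,0))/\|K\|_2$ against white noise on $\mathbb T\times\R$. The conditions above hold because the derivatives of $K$ are linearly independent and its translates are distinct. Also $\sup\operatorname{Var}(Y(v)-Y(v'))<4$, since $\int K=1$. By the Borell--TIS inequality, the probability that $Y+t$ both exceeds $u$ and falls below $-u$ is of the order of the error in (\ref{tta}), after decreasing $\delta'$.

Let $\lambda^G(u,t)$ be the value of $\lambda_l$ for flat leaves and the parameter $(u,0,t,1,0)$, where $t$ is a constant. Lemma~\ref{leaves} gives $-\log\Prob(\sup_{\mathbb T}|Y+t|\le u)\doteq|\mathbb T|\lambda^G(u,t)$. Taking $\delta'<1$, we obtain
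$$\lambda^G(u,t)=\Psi(u-t)+\Psi(u+t)+O_\prec(h^{r(1+\delta')}).$$
The parameter $\theta_l$ at $x$ is within $C(h+N^{-1/2}+h\|\nabla\mu\|_\infty)$ of $(u,0,\mu(x),1,0)$. By Lemma~\ref{local}(ii), (\ref{rep}), (\ref{swap}) and $\sum\kappa_l=1$, there is a $\delta_0>0$, independent of $\eta$, such that
\begin{equation}\label{accomp}
G(u,\mu)=\exp\Big\{-h^{-r}\int_{\M_f}\big[\Psi(u-\mu)+\Psi(u+\mu)\big]\Big\}+O_\prec\big(n^{-\delta_0}+h\|\nabla\mu\|_\infty\big).
\end{equation}
The same proof applies if the sampling density is changed by $O(N^{-1/2})$ in supremum norm while the surface is kept fixed. For $\mu=0$ we get
\begin{equation}\label{accomp0}
G_f^E(u)=\exp\{-2V_fh^{-r}\Psi(u)\}+O_\prec(n^{-\delta_0}).
\end{equation}
In particular $1/G_f^E\preceq1$ on $\U$, and $G_f^E$ tends to $0$ and $1$ at the two ends of $\U$.

By ({\bf E}), outside an event of probability $O(n^{-\delta})$, both critical values are within $O(n^{-\delta})$ of their versions with $V_f$ in place of $\wh V$. On the same event, $\sup_\M|\bar f-c|/\sigma_n$ is within $n^{-\delta}$ of $\sup_\M|\wh f-\E\wh f|/\sigma_n$. The main term of (\ref{accomp0}) has derivative $O(\log n)$ on $\U$. So each coverage probability equals this main term at the deterministic critical value, up to a negative power of $n$. With (\ref{u0}) this proves (b).

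For (a), put $A=\sqrt{2r\log h^{-1}}$, $m=d-2$ and $u=A+y_n/A$. Then
\begin{align*}
h^{-r}e^{-u^2/2}&=e^{-y_n-y_n^2/(2A^2)},\\
He_m(u)&=A^m\Big[1+\frac{2my_n-m(m-1)}{2A^2}+O\Big(\frac{1+y_n^2}{A^4}\Big)\Big].
\end{align*}
By the definition of $y_n$,
$$2V_fh^{-r}\Psi(u)=-\log(1-\alpha)\Big[1-\frac{(y_n-m)^2-m}{2A^2}+O\Big(\frac{1+y_n^4}{A^4}\Big)\Big].$$
Inserting this in (\ref{accomp0}) proves (a). \eop

\subsection{Proof of Theorem~\ref{thm-geom}}

{\bf Part (a).} We have $G_f(u)=G(u,\mu)$ with $\mu=(\E\wh f-f)/\sigma_n$. By ({\bf O}), $\|\mu\|_\infty+h\|\nabla\mu\|_\infty\le Cb_n$. Write $\Lambda_l(\mu)$ for the exponents in (\ref{rep}), and put $d_l=\Lambda_l(\mu)-\Lambda_l(0)\preceq b_n$.

Since $\nu_{-l}=-\nu_l$, the second symmetry in Lemma~\ref{local}(i) turns the parameter for $(-l,\mu)$ into the parameter for $(l,-\mu)$ plus an increment in $(\omega,\epsilon)$. This increment has norm $O(N^{-1/2})$ and does not depend on $\mu$. Lemma~\ref{local}(ii) therefore gives $\Lambda_{-l}(0)-\Lambda_l(0)\preceq N^{-1/2}$ and
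$$d_l+d_{-l}=\Lambda_l(\mu)+\Lambda_l(-\mu)-2\Lambda_l(0)+O_\prec(b_nN^{-1/2})\preceq b_n^2+b_nN^{-1/2}.$$
The numbers $p_l=\kappa_le^{-\Lambda_l(0)}$ are bounded. By Lemma~\ref{depois} they satisfy $p_{-l}-p_l\preceq N^{-1/2}$. Thus
\begin{align*}
G_f^E(u)-G_f(u)&=\sum_lp_ld_l+O_\prec(b_n^2)\\
&=\frac12\sum_l\big[p_l(d_l+d_{-l})+(p_{-l}-p_l)d_{-l}\big]+O_\prec(b_n^2)\preceq b_n^2+b_nN^{-1/2}.
\end{align*}
This is the claim, because $b_nN^{-1/2}\asymp h^s$.

\medskip
{\bf The two surfaces.} For (b) and (c) we parametrize one isosurface by the other, as in Qiao (2021). The set $\M_{f+\psi}$ lies within $C\varepsilon_0$ of $\M_f$, and $f+\psi$ is strictly monotone on short normal segments. Hence there is a bijection $\pi(x)=x+\tau(x)\mathbf n(x)$ from $\M_f$ to $\M_{f+\psi}$, with $|\tau|\le C\varepsilon_0$ and $\|\tau\|_{C^1}\le C\varepsilon_1$. The equation for $\tau$ reads
$$\tau\|\nabla f(x)\|+\psi(x)=-\tau^2q(x,\tau)-[\psi(\pi(x))-\psi(x)],$$
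where $q$ is bounded in $C^1$. It follows that
\begin{equation}\label{height}
\big\|\tau+\psi/\|\nabla f\|\big\|_{\infty}\le C\varepsilon_1^2,\qquad\big\|\tau+\psi/\|\nabla f\|\big\|_{C^1}\le C(\varepsilon_0\varepsilon_2+\varepsilon_1^2).
\end{equation}
The Jacobian of $\pi$ is $1+\tau\operatorname{div}\mathbf n+O(\varepsilon_1^2)$, and it equals one off the support of $\psi$. Therefore
\begin{equation}\label{area}
V_{f+\psi}=V_f+V_f'\psi+O(\varepsilon_1^2),\qquad|V_{f+\psi}-V_f|\le C\varepsilon_1A(\psi).
\end{equation}
A superscript $\psi$ marks quantities that belong to $f+\psi$, and we take $\mu=0$.

\medskip
{\bf Part (b).} Choose the frame $O^\psi$ at $\pi(x)$ within $C\varepsilon_1$ of $O$. By Lemma~\ref{local}(iv), the choice of frame affects $\lambda_l^\psi$ only by a negligible term. The functions $f(x+Oy)$ and $(f+\psi)(\pi(x)+O^\psi y)$ differ by $O(\varepsilon_2)$ in $C^2$ norm near $y=0$. At $y=0$ both equal $c$, and both have gradient parallel to the last axis. Split $\omega_0$ into its odd and even parts under $\mathsf R$. Taylor's formula and the implicit function theorem give the following orders:
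$$\begin{array}{c|c|c}
\text{component}&\text{norm}&\text{change from $f$ to $f+\psi$}\\\hline
\phi,\ \omega_0^{\rm odd}&h&h\varepsilon_2\\
\omega_0^{\rm even}-1&h^2&h^2\varepsilon_2
\end{array}$$
By (\ref{param}), $\nu_l$ changes by $O(h^{d/2}h\varepsilon_2)=O(h^2\varepsilon_2)$. So the changes in $\nu_l$ and $\omega_0^{\rm even}$ alter $\ell_F$ by $O_\prec(h^{r+2}\varepsilon_2)$.

With these components held fixed, $\ell_F$ is an even function of $\xi=(\phi,\omega_0^{\rm odd})$ by Lemma~\ref{local}(i). Hence
$$\ell_F(\xi)-\ell_F(\xi^\psi)=\tfrac12\Delta_{\xi-\xi^\psi}\Delta_{\xi+\xi^\psi}\ell_F(-\xi)\preceq h^{r+2}\varepsilon_2.$$
Together with (\ref{swap}), this gives
\begin{equation}\label{lam1}
\lambda_l^\psi(\pi(x))-\lambda_l(x)\preceq h^{r+2}\varepsilon_2.
\end{equation}
The left side is zero unless $x$ is within $Ch$ of the support of $\psi$. Let $\lambda_l^\flat$ be the value of $\lambda_l$ for $\phi=0$ and $\omega_0=1$. The same comparison, with $1$ in place of $\varepsilon_2$, gives
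\begin{equation}\label{lam2}
\lambda_l(x)-\lambda_l^\flat\preceq h^{r+2}.
\end{equation}
Now write
$$\frac{\Lambda_l}{V_f}=h^{-r}\lambda_l^\flat+\frac{h^{-r}}{V_f}\int_{\M_f}(\lambda_l-\lambda_l^\flat).$$
Do the same for $f+\psi$, and change variables by $\pi$. From (\ref{area}), (\ref{lam1}) and (\ref{lam2}) we get
\begin{equation}\label{lam3}
\Lambda_l^\psi/V_{f+\psi}-\Lambda_l/V_f\preceq h^2\varepsilon_2A(\psi).
\end{equation}
Finally put $t_l=(\Lambda_l-\Lambda_0)/V_f$, which is $\preceq h^{d/2}$ by Lemma~\ref{local}(ii). Since $1/G_f^E\preceq1$,
$$\frac{\log G_f^E(u)}{V_f}\doteq-\frac{\Lambda_0}{V_f}+\frac1{V_f}\log\sum_l\kappa_le^{-V_ft_l}.$$
The last term is a smooth function of $V_f$ and $(t_l)$. Its Taylor polynomial of degree one in $(t_l)$ at zero does not involve $V_f$. So its derivative in $V_f$ is $O(\max t_l^2)\preceq h^2$, and its derivatives in the $t_l$ are bounded. The claim follows from (\ref{area}) and (\ref{lam3}).

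\medskip
{\bf Part (c).} This time we index the field for $f+\psi$ by $\M_f$, through the map $\pi$. Since $\pi$ distorts distances by a factor $1+o(1)$, Lemma~\ref{leaves} applies with the leaves of $\M_f$. Use coordinates centered at $\pi(x)$, with the unchanged frame $O$. With $x_v=x+hO((v,0)+\phi(v))$, the local parameters are
\begin{align*}
\phi^\psi(v)&=\phi(v)+h^{-1}O^T\big[(\tau\mathbf n)(x_v)-(\tau\mathbf n)(x)\big],\\
\omega_0^\psi(y)&=(f+\psi)(\pi(x)+hOy)/c.
\end{align*}
The shift $\nu_l^\psi$ is the smooth function (\ref{param}) of these two. By (\ref{height}) and Taylor's formula,
$$\theta_l^\psi=\theta_l+\mathcal T\psi+O(\varepsilon_0\varepsilon_2+\varepsilon_1^2),$$
where $\mathcal T$ is linear and $\|\mathcal T\psi\|\le C\varepsilon_1$.

By Lemma~\ref{local}(ii), the quotients $2^j\Delta_{2^{-j}\xi}\ell_F(\theta_l)$ converge as $j\to\infty$. The limit $\ell_F'\xi$ is additive in $\xi$ and $\preceq h^r\|\xi\|$, hence linear, and $\Delta_\xi\ell_F-\ell_F'\xi\preceq h^r\|\xi\|^2$. The leaves do not depend on $\psi$. Integration therefore shows that $\Lambda_l^\psi-\Lambda_l$ equals a linear functional of $\psi$ of size $\preceq\varepsilon_1$, plus $O_\prec(\varepsilon_0\varepsilon_2+\varepsilon_1^2)$. Expanding the exponentials in (\ref{rep}) completes the proof. \eop

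\subsection{Proofs of Theorem~\ref{thm-boot} and Corollary~\ref{cor}}

We use the standard consequence of Talagrand's inequality for kernel estimators (Gin\'e and Guillou, 2002). Uniformly over $\mathcal F$, with probability $1-O(1/n)$,
\begin{equation}\label{unif}
\|\wt f-f\|_{C^j}\le C\Big(g^{s-j}+\sqrt{\log n/(ng^{d+2j})}\Big),\qquad0\le j\le s,
\end{equation}
and likewise for $\wh f$ with $h$ in place of $g$. For our choice of $g$ the right side is $O(g^{s-j})$.

Condition on a first half of the sample for which (\ref{unif}) holds. Then $\wt f\in\mathcal G(B')$ for a constant $B'$, and the same is true of $\wt f+n^{-4}\psi$ whenever $\|\psi\|_{C^s}\le Cn$. Put $K_k=k^{-d}K(\cdot/k)$. Since $d\le s+1$, we have $\|K_k\|_{C^s}\le Cn$, and hence $\|\check f\|_{C^s}\le Cn$. Apply Theorem~\ref{thm-geom}(c) at $\wt f$, once to $n^{-4}(\check f-\wt f)$ and once to $f-\wt f$. With $\mathcal D=\mathcal D_{n,\wt f,u}$ this gives
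\begin{equation}\label{onestep}
\wh G_1(u)-G_f^E(u)=\mathcal D(\check f-f)+O_\prec(g^{2s-2}+n^{-2}).
\end{equation}
Separate the contribution of the area by writing
$$\mathcal D\psi=\frac{G^E_{\wt f}(u)\log G^E_{\wt f}(u)}{V_{\wt f}}\,V'_{\wt f}\psi+\mathcal D_2\psi.$$
The coefficient of $V'_{\wt f}\psi$ is bounded. Compare parts (b) and (c) of Theorem~\ref{thm-geom} for the perturbation $n^{-4}\psi$, and use (\ref{area}). This yields
\begin{equation}\label{D2}
\mathcal D_2\psi\preceq h^2\|\psi\|_{C^2}A(\psi)+n^{-2}\qquad\text{if }\|\psi\|_{C^s}\le Cn.
\end{equation}

Let $\xi_n=V'_{\wt f}(\check f-f)$. Its conditional mean is $O(k^s)$. The function $y\mapsto V'_{\wt f}K_k(\cdot-y)$ is bounded by $C/k$, and it vanishes outside a tube of probability $O(k)$. By the resulting variance bound and Bernstein's inequality,
\begin{equation}\label{xi}
\E|\xi_n|\le Cv_n,\qquad\Prob\big(|\xi_n|>Cv_n\sqrt{\log n}\big)\le1/n,\qquad\text{where }v_n=k^s+(nk)^{-1/2}.
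\end{equation}

Next, by (\ref{D2}) and $h\le k$, the function $y\mapsto\mathcal D_2K_k(\cdot-y)$ is $\preceq h^2k^{-d-2}k^{r}=h^2k^{-3}$ on a tube of probability $O(k)$, and $\preceq n^{-2}$ elsewhere. The conditional mean of $\mathcal D_2(\check f-f)$ is $\mathcal D_2(K_k*f-f)\preceq h^2k^{s-2}+n^{-2}$. Apply Bernstein's inequality and a union bound over the at most $n$ grid points $u$. With probability $1-O(1/n)$, at all of them,
$$\mathcal D_2(\check f-f)\preceq(h/k)^2v_n+n^{-2}.$$

By (\ref{lipu}), (\ref{accomp0}) and Theorem~\ref{thm-geom}(a), some grid point satisfies $G_f(u)-(1-\alpha)\preceq1/n$. Hence
$$|G_f(\wh u_1)-(1-\alpha)|\le2\max_u|\wh G_1(u)-G_f(u)|+O_\prec(1/n),$$
the maximum being over the grid. Combining the bounds above with Theorem~\ref{thm-geom}(a), we find that with probability $1-O(1/n)$,
\begin{equation}\label{master}
|G_f(\wh u_1)-(1-\alpha)|\le C|\xi_n|+O_\prec\Big(g^{2s-2}+(h/k)^2v_n+b_n^2+h^s+\frac1n\Big).
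\end{equation}

The condition $s\ge\max(4,d-1)$ implies
$$\frac{2s-2}{2s+d}>\frac s{2s+1}\qquad\text{and}\qquad\frac1{2s+1}\le\gamma_*\le\frac1{s+d}.$$
If $\gamma>\gamma_*$, then $v_n\asymp\rho_n$, and every term inside $O_\prec$ in (\ref{master}) is smaller than $\rho_n$ by a power of $n$. If $\gamma\le\gamma_*$, then $\rho_n+h^s\le Cb_n^2$, so $v_n$ and all these terms are $O(b_n^2)$. With (\ref{xi}) this proves $\mathcal R_n(\wh u_1)=O(e_n)$. It also shows that $|G_f(\wh u_1)-(1-\alpha)|\le\varepsilon$ with probability $1-O(1/n)$, where $\varepsilon=Ce_n\sqrt{\log n}$.

The function $G_f$ is the distribution function of $Z_n=\sup_\M|\wh f-c|/\sigma_n$. On the event just described, $Z_n\le\wh u_1$ implies $G_f(Z_n)\le1-\alpha+\varepsilon$, and $Z_n>\wh u_1$ implies $G_f(Z_n-)\ge1-\alpha-\varepsilon$. These two events have probabilities at most $1-\alpha+\varepsilon$ and $\alpha+\varepsilon$. This proves the second bound in (\ref{boot-rate}).

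For $\wh u_2$, Theorem~\ref{thm-geom}(b) and (\ref{area}) give
$$G_f^E(u)=G^E_{\wt f}(u)^{V_f/V_{\wt f}}+O_\prec(h^2g^{s-2}),\qquad\wh V-V_f=\xi_n+O(g^{2s-2}).$$
Also $|x^a-x^{a'}|\le C|a-a'|$ for $x\in[0,1]$ and $a,a'\ge1/2$. So (\ref{master}) holds for $\wh u_2$, with $h^2g^{s-2}$ in place of $(h/k)^2v_n$. At $\gamma=\gamma_*$ this term equals $\rho_n^{(2s+3)/(2s+d)}$ up to logarithms. If $d\le3$, it is therefore smaller than $\rho_n$ by a power of $n$ for $\gamma>\gamma_*$, and it is $\preceq b_n^2$ for $\gamma\le\gamma_*$. This proves Theorem~\ref{thm-boot}.

For the corollary we use the gradient flow argument of QP. If $\gamma<1/(d+2)$, then $\|\wh f-f\|_{C^1}=o(1)$ with probability $1-O(1/n)$. On this event $\wh f-c$ has the sign of $f-c$ wherever $|f-c|>1/B$. Elsewhere $\wh f$ increases strictly along the gradient lines of $f$, all of which cross $\M$. So for every $u\ge0$, the inclusion $\M\subset\wh C(u)$ implies both inclusions in the corollary. The converse holds by continuity, since $\M=\partial\mathcal L$. \eop

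\subsection{Proof of Theorem~\ref{thm-lower}}

We use the two-point method and the method of random signs; see Tsybakov (2009) and Ingster and Suslina (2003). Fix a small $\varrho>0$. Choose a smooth, compactly supported radial density $f_0$ that equals $c+\varrho^2-\|x\|^2$ near the sphere $\|x\|=\varrho$, and differs from $c$ off this sphere. If $B$ is large, then $\mathcal F$ contains $f_0$ and all the alternatives used below.

\medskip
{\bf The case $\gamma>\gamma_*$.} Here $k=n^{-1/(2s+1)}$, and the required bound is $c_*\rho_n=c_*k^s$. Take $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$ and $\int\zeta=0$. Put
$$f_1(x)=f_0(x)+k^s\,\zeta\Big(\frac{\|x\|-\varrho}k\Big)\Big(\frac\varrho{\|x\|}\Big)^{d-1}.$$
The Kullback--Leibler divergence between the two sample distributions is at most $Cnk^{2s+1}=C$. By (\ref{area}), $V_{f_1}-V_{f_0}\ge c_*k^s$. The terms $h^2k^{s-2}$, $b_n^2$ and $h^s$ are smaller than $k^s$ by a power of $n$.

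Suppose that $|G_{f_0}(u)-(1-\alpha)|\le\frac12\min(\alpha,1-\alpha)$. Then $u\in\U$, and parts (a) and (b) of Theorem~\ref{thm-geom} give
$$G_{f_1}(u)=G_{f_0}(u)^{V_{f_1}/V_{f_0}}+o(k^s)\le G_{f_0}(u)-c_*k^s.$$
So for every $u$, the two losses $|G_{f_j}(u)-(1-\alpha)|$ add up to at least $c_*k^s$. Integrate this against the minimum of the two sample densities. The total mass of this minimum is at least $e^{-C}/2$, which proves the bound.

\medskip
{\bf The case $\gamma\le\gamma_*$.} Now the required bound is $c_*b_n^2$, and $b_n^2\ge c_*\rho_n\gg1/n$. Since $\gamma>2/(4s+d+1)$, we can choose $\delta_1>0$ so that $\bar h=hn^{\delta_1}$ satisfies $\bar h\to0$ and $n^2h^{4s+2}\bar h^r\to0$.

Choose a number of order $\bar h^{-r}$ of smooth functions $\chi_j$ on the sphere $\M_{f_0}$, with disjoint supports of diameter at most $\bar h$. We require that their derivatives of order $m\le s$ are $O(\bar h^{-m})$ and that $\sum_j\int\chi_j^2\ge c_*$. Extend them to be constant along rays. Take $\zeta\in C_c^\infty(\R)$ with
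$$\zeta(0)=0,\qquad\int\zeta=0,\qquad\int K(y)\zeta(y_d)\,dy=1,$$
which is possible because these three functionals are linearly independent. For signs $\iota=(\iota_j)$ and $|t|\le1$, define the densities
$$f_{\iota,t}(x)=f_0(x)+t\sigma_n\sum_j\iota_j\chi_j(x)\,\zeta\Big(\frac{\|x\|-\varrho}h\Big)\Big(\frac\varrho{\|x\|}\Big)^{d-1}.$$
Our alternatives are $f_\iota=f_{\iota,b_n}$. They lie in $\mathcal F$ because $\sigma_nb_n=h^s$, and their isosurface is still $\M_{f_0}$. The summands $\psi_j$ of $f_\iota-f_0$ have disjoint supports and integral zero. The $\chi^2$ divergence of the uniform mixture of the sample distributions from that under $f_0$ is therefore at most
\begin{equation}\label{chi}
\prod_j\cosh\Big(n\int\psi_j^2/f_0\Big)-1\le\exp\big(Cn^2h^{4s+2}\bar h^r\big)-1\to0.
\end{equation}

Fix $\iota$, and fix $u$ with $G_{f_0}(u)=1-\alpha+o(1)$. Let $F(t)$ be the probability of $\M_{f_0}\subset\wh C(u)$ under $f_{\iota,t}$. We claim that there is a constant $c_1>0$, independent of $\iota$ and $u$, such that
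\begin{equation}\label{concave}
F(b_n)+F(-b_n)-2F(0)\le-6c_1b_n^2.
\end{equation}

{\em Verification of (\ref{concave}).} Near the sphere $f_0$ is a quadratic polynomial, so it contributes no bias. Under $f_{\iota,t}$ we thus have $(\E\wh f-c)/\sigma_n=t\bar\mu$ on the sphere, where $\bar\mu=\sum_j\iota_j\chi_j+o(1)$. By rotation invariance, tangential derivatives fall only on the $\chi_j$. Hence $h\|\nabla\bar\mu\|_\infty\le Cn^{-\delta_1}$.

Choose $0<\delta\le\frac14\min(\delta_0,\delta_1,1)$ with $b_n\le n^{-\delta}$, and then take $\eta$ much smaller than $\delta$. Put $t_1=n^{-\delta}$. We have $\Psi''(u)\sim u^2\Psi(u)$, $h^{-r}\Psi(u)\asymp1$ and $\int\bar\mu^2\ge c_*$. So (\ref{accomp}), whose error is now $O(n^{-3\delta})$, gives
\begin{equation}\label{big}
F(t_1)+F(-t_1)-2F(0)\le-c_*t_1^2.
\end{equation}

To pass from $t_1$ to $b_n$ we bound a third derivative. By Lemmas~\ref{leaves} and \ref{depois}, for $|t|\le t_1$,
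$$F(t)\doteq\bar F(t)=\sum_l\kappa_le^{-\Lambda_l(t)},$$
where $\Lambda_l(t)\ge0$ now denotes the integral in Lemma~\ref{leaves} itself. It is built from the probabilities of local exceedance events $E$ that do not depend on $t$ and satisfy $\Prob_0(E)\preceq h^r$. On $Q$, the Poisson intensity at $t$ is that at $0$ multiplied by $1+tN^{-1/2}\zeta_0$, with $\zeta_0$ bounded. Let $L_t$ be the likelihood ratio. Then $\log L_t$ and its first three derivatives are bounded in absolute value by a constant times
$$\Big|N^{-1/2}\int\zeta_0\,d(\Pi-\E_0\Pi)\Big|+\Pi(Q)/N,$$
which has bounded exponential moments of every order. By H\"older's inequality, for $m\le3$,
$$|\partial_t^m\Prob_t(E)|\le\E_0\big[1_E|\partial_t^mL_t|\big]\le C_\eta\Prob_0(E)^{1-\eta}\preceq h^r.$$
Hence $\bar F'''\preceq1$. Taylor's formula and (\ref{big}) give $\bar F''(0)\le-c_*$. Taylor's formula at $\pm b_n$ then gives (\ref{concave}).

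\medskip
By (\ref{lipu}) we can choose $u$ with $G_{f_0}(u)-(1-\alpha)\in[c_1b_n^2,2c_1b_n^2]$. Note that $F(\pm b_n)=G_{f_{\pm\iota}}(u)$. So by (\ref{concave}), at least half of all sign vectors satisfy $G_{f_\iota}(u)\le1-\alpha-c_1b_n^2$. By monotonicity, the loss is at least $c_1b_n^2$ under $f_0$ when $\wh u>u$, and under each of these $f_\iota$ when $\wh u\le u$.

If $\Prob_{f_0}(\wh u>u)\ge1/4$, we are done. Otherwise (\ref{chi}) shows that the average of $\Prob_{f_\iota}(\wh u\le u)$ over all $\iota$ is at least $3/4-o(1)$. Then one of the sign vectors above has $\Prob_{f_\iota}(\wh u\le u)\ge1/4$. In both cases $\mathcal R_n(\wh u)\ge c_1b_n^2/4$. \eop

\section{Appendix}

The first lemma is an application of the cluster expansion of Koteck\'y and Preiss (1986).

\begin{lemma}\label{cluster}
Let the events $E_j$ be indexed by the vertices of a finite graph with degrees at most $\Delta$. Suppose that families indexed by disjoint sets with no edge between them are independent, and that $\Prob(E_j)\le p$. If $p\le p_0(\Delta)$, then
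$$\log\Prob\Big(\bigcap_jE_j^c\Big)=\sum_{\mathcal C}\Phi(\mathcal C),\qquad\sum_{\mathcal C\ni j,\ |\mathcal C|\ge m}|\Phi(\mathcal C)|\le p^{m/(2\Delta+2)}\quad\text{for all }j,m.$$
The sums run over connected vertex sets, and $\Phi(\mathcal C)$ depends only on the joint law of $(E_j)_{j\in\mathcal C}$.
\end{lemma}

\noindent{\bf Proof.} Call connected vertex sets polymers, and call two polymers incompatible if their union is connected. By inclusion--exclusion, the probability is the sum, over pairwise compatible families, of the products of the weights $w(\Gamma)=(-1)^{|\Gamma|}\Prob(\bigcap_{j\in\Gamma}E_j)$.

The theorem of Koteck\'y and Preiss states the following. Suppose that $a,b\ge0$ satisfy
$$\sum_{\Gamma'\text{ incompatible with }\Gamma}|w(\Gamma')|e^{a(\Gamma')+b(\Gamma')}\le a(\Gamma)\quad\text{for all }\Gamma.$$
Then the logarithm of the sum over compatible families is $\sum\Phi^T(\mathcal K)$. Here $\mathcal K$ runs over the families of polymers that are connected under incompatibility, and $\Phi^T(\mathcal K)$ depends only on the weights in $\mathcal K$. Moreover, the sum of $|\Phi^T(\mathcal K)|\exp\sum_{\Gamma'\in\mathcal K}b(\Gamma')$ over all $\mathcal K$ containing a polymer incompatible with $\Gamma$ is at most $a(\Gamma)$.

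A polymer of size $m$ contains at least $m/(\Delta+1)$ pairwise nonadjacent vertices, so its weight is at most $p^{m/(\Delta+1)}$ in absolute value. At most $(e\Delta)^m$ polymers of size $m$ contain a given vertex. For small $p$ the hypothesis therefore holds with $a(\Gamma)=|\Gamma|$ and $b(\Gamma)=|\Gamma|\log(1/p)/(2\Delta+2)$. Grouping the families $\mathcal K$ by their unions gives the lemma. \eop

\medskip
The second lemma removes the Poissonization by extrapolation. For related expansions see Jacquet and Szpankowski (1998).

\begin{lemma}\label{depois}
Fix $J$, and let $m_l=n+l\sqrt n$ for $|l|\le J$. There are bounded weights $\kappa_l$, depending only on $n$ and $J$, with $\sum\kappa_l=1$ and $\kappa_l-\kappa_{-l}=O(n^{-1/2})$, that have the following property. Consider an event determined by the configuration of sample points in a set of probability $p\in[1/n,1/2]$. Let $p_j$ be its probability for sample size $j$, and let $N_l$ be Poisson with mean $m_l$. Then
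$$p_n=\sum_l\kappa_l\,\E\,p_{N_l}+O(p^J).$$
\end{lemma}

\noindent{\bf Proof.} Define the weights by requiring $\sum_l\kappa_l\E P(N_l)=P(n)$ for all polynomials $P$ of degree at most $2J$. The moments of $(N_l-n)/\sqrt n$ are those of a normal variable with mean $l$ and variance one, up to $O(n^{-1/2})$. The matrix of the limiting linear system is a Vandermonde matrix times a unit triangular matrix. So the limiting system has a unique solution, which is symmetric in $l$. This gives the stated properties of the weights.

Write $p_j=\sum_i\pi_i\,\mathrm{Bin}(j,p)\{i\}$ with $\pi_i\in[0,1]$, and let $m=2J+1$. The $m$th forward difference of $p_j$ is at most $p^m$ times the $\ell^1$ norm of the $m$th difference of the binomial mass function. For $j\ge n/2$, write this mass function as a convolution of $m$ binomial mass functions of nearly equal sizes. By unimodality, the first difference of each factor has $\ell^1$ norm $O((np)^{-1/2})$. So the $m$th difference of $p_j$ is $O((p/n)^{m/2})$.

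Let $P$ interpolate $p_j$ at $j=n,\dots,n+2J$. Newton's formula gives
$$|p_j-P(j)|\le C(|j-n|+1)^m(p/n)^{m/2}\qquad\text{for }j\ge n/2.$$
The values $N_l<n/2$ contribute an exponentially small amount. Hence $\E p_{N_l}=\E P(N_l)+O(p^J)$, and summing with the weights $\kappa_l$ proves the lemma. \eop

\section*{References}
\begin{description}
\item Adler, R.J. and Taylor, J.E. (2007): {\em Random Fields and Geometry}. Springer, New York.
\item Calonico, S., Cattaneo, M.D. and Farrell, M.H. (2022): Coverage error optimal confidence intervals for local polynomial regression. {\em Bernoulli} {\bf 28}, 2998--3022.
\item Chen, X. and Gao, W.Y. (2025): Thin sets are not equally thin: minimax learning of submanifold integrals. {\em arXiv:2507.12673}.
\item Chen, Y.-C., Genovese, C.R. and Wasserman, L. (2017): Density level sets: asymptotics, inference, and visualization. {\em J. Amer. Statist. Assoc.} {\bf 112}, 1684--1696.
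\item Cheng, G. and Chen, Y.-C. (2019): Nonparametric inference via bootstrapping the debiased estimator. {\em Electron. J. Stat.} {\bf 13}, 2194--2256.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014): Gaussian approximation of suprema of empirical processes. {\em Ann. Statist.} {\bf 42}, 1564--1597.
\item Gin\'e, E. and Guillou, A. (2002): Rates of strong uniform consistency for multivariate kernel density estimators. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 38}, 907--921.
\item Hall, P. (1991): On convergence rates of suprema. {\em Probab. Theory Related Fields} {\bf 89}, 447--455.
\item Hall, P. (1992): Effect of bias estimation on coverage accuracy of bootstrap confidence intervals for a probability density. {\em Ann. Statist.} {\bf 20}, 675--694.
\item Hall, P. and Jing, B.-Y. (1995): Uniform coverage bounds for confidence intervals and Berry--Esseen theorems for Edgeworth expansion. {\em Ann. Statist.} {\bf 23}, 363--375.
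\item Hartigan, J.A. (1987): Estimation of a convex density contour in two dimensions. {\em J. Amer. Statist. Assoc.} {\bf 82}, 267--270.
\item Ingster, Yu.I. and Suslina, I.A. (2003): {\em Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, New York.
\item Jacquet, P. and Szpankowski, W. (1998): Analytical depoissonization and its applications. {\em Theoret. Comput. Sci.} {\bf 201}, 1--62.
\item Konakov, V. and Panov, V. (2016): Convergence rates of maximal deviation distribution for projection estimates of L\'evy densities. {\em arXiv:1411.4750}.
\item Konakov, V.D. and Piterbarg, V.I. (1984): Rate of convergence of maximal deviation distributions for Gaussian processes and empirical density functions. II. {\em Theory Probab. Appl.} {\bf 28}, 172--178.
\item Koteck\'y, R. and Preiss, D. (1986): Cluster expansion for abstract polymer models. {\em Comm. Math. Phys.} {\bf 103}, 491--498.
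\item Mammen, E. and Polonik, W. (2013): Confidence regions for level sets. {\em J. Multivariate Anal.} {\bf 122}, 202--214.
\item Matheron, G. (1968): Sch\'ema bool\'een s\'equentiel de partition al\'eatoire. Technical report, Centre de Morphologie Math\'ematique, Fontainebleau.
\item Polonik, W. (1995): Measuring mass concentrations and estimating density contour clusters -- an excess mass approach. {\em Ann. Statist.} {\bf 23}, 855--881.
\item Qiao, W. (2021): Nonparametric estimation of surface integrals on level sets. {\em Bernoulli} {\bf 27}, 155--191.
\item Qiao, W. and Polonik, W. (2019): Nonparametric confidence regions for level sets: statistical properties and geometry. {\em Electron. J. Stat.} {\bf 13}, 985--1030. arXiv:1903.01430.
\item Sun, J. and Loader, C.R. (1994): Simultaneous confidence bands for linear regression and smoothing. {\em Ann. Statist.} {\bf 22}, 1328--1345.
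\item Taylor, J., Takemura, A. and Adler, R.J. (2005): Validity of the expected Euler characteristic heuristic. {\em Ann. Probab.} {\bf 33}, 1362--1396.
\item Tsybakov, A.B. (1997): On nonparametric estimation of density level sets. {\em Ann. Statist.} {\bf 25}, 948--969.
\item Tsybakov, A.B. (2009): {\em Introduction to Nonparametric Estimation}. Springer, New York.
\end{description}

\end{document}
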